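\documentclass[reqno,10pt,centertags]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\C}{{\mathbb C}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\fq}{{\mathfrak q}}
\newcommand{\e}{\varepsilon}
\newcommand{\ol}{\overline}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}

\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{remark}
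\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Essential Self-Adjointness of Weyl Operators]{Optimal Regularity for Essential Self-Adjointness of Weyl Operators with Scalar and Operator-Valued Symbols}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A Hamiltonian $f$ on $\R^{2d}$ with bounded second derivatives generates a complete classical flow. Its Weyl quantization is known to be essentially self-adjoint if the derivatives of orders $2,\dots,k$ are bounded, with $k=2d+3$. We determine the smallest admissible $k$. It equals $d+1$ for scalar symbols and $2d$ for symbols taking values in the bounded operators on an infinite-dimensional Hilbert space. In particular, a bounded Hessian suffices if and only if $d=1$.

The endpoint $k=2d$ lies beyond the reach of the Calder\'on--Vaillancourt theorem and is obtained by localization in phase space. The same argument gives the exact H\"older threshold for symbols with values in a Schatten class.

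In the opposite direction, every pair of deficiency indices occurs for smooth scalar symbols of arbitrarily small $C^d$-norm, and perturbations of this size can destroy essential self-adjointness of the harmonic oscillator.
\end{abstract}

\maketitle

{\scriptsize\tableofcontents}

\section{Introduction} \label{s1}

This paper is concerned with essential self-adjointness of the Weyl operator
\begin{equation}
(\Op(f)u)(y)=(2\pi)^{-d}\int_{\R^{2d}} e^{i(y-y')\cdot\xi}\,
f\Big(\frac{y+y'}{2},\xi\Big)u(y')\,dy'\,d\xi \label{1.1}
\end{equation}
associated with a Hamiltonian $f$ on the phase space $\R^{2d}$, without ellipticity assumptions. In classical mechanics, boundedness of the second derivatives of $f$ makes the Hamiltonian vector field globally Lipschitz, and the Picard--Lindel\"of theorem yields a unique global dynamics. The problem we address is whether this principle survives quantization. More precisely, for which integers $k\geq 2$ does the condition
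\begin{equation}
f\in C^k, \qquad \sup_{z\in\R^{2d}}\|\partial^\alpha f(z)\|<\infty, \quad 2\leq|\alpha|\leq k, \label{1.2}
\end{equation}
force $\Op(f)$ to be essentially self-adjoint?

For the anti-Wick (Berezin--Toeplitz) quantization, $k=2$ suffices by a theorem of Bauer, van Luijk, Stottmeister, and Werner \cite{BLSW23}. For the Weyl quantization, Fulsche and van Luijk \cite{FvL} proved that $k=2d+3$ suffices. Their result includes symbols whose values are bounded self-adjoint operators in an auxiliary Hilbert space $\cK$, which describes internal degrees of freedom. It leaves open whether derivatives beyond the second are needed and, if so, how many. The following special case of our results answers both questions. We write $\Op_\hbar(f)=\Op(f(x,\hbar\xi))$.

\begin{theorem} \label{t1.1}
Let $d,k\in\N$, $k\geq 2$. \\[1mm]
$(i)$ $\Op(f)$ is an essentially self-adjoint operator on $\cS(\R^d)$ for every real-valued $f$ satisfying \eqref{1.2} if and only if $k\geq d+1$. \\[1mm]
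$(ii)$ Suppose $\dim(\cK)=\infty$. Then $\Op(f)$ is an essentially self-adjoint operator on $\cS(\R^d;\cK)$ for every $f=f^*\colon\R^{2d}\to\cB(\cK)$ satisfying \eqref{1.2} if and only if $k\geq 2d$. \\[1mm]
$(iii)$ If $d\geq 2$ and $\e>0$, there is a real-valued $f\in C^\infty(\R^{2d})$ whose Hessian satisfies
\begin{equation}
\|f''(z)-I\|\leq\e, \quad z\in\R^{2d}, \label{1.3}
\end{equation}
such that, for every rational $\hbar>0$, $\Op_\hbar(f)$ is a symmetric operator on $\cS(\R^d)$ which is not essentially self-adjoint.
\end{theorem}

Thus the Picard--Lindel\"of condition guarantees a unique quantum dynamics in one degree of freedom, with arbitrary internal degrees of freedom, and in no higher dimension. For $\e<1$ the Hamiltonian in item $(iii)$ is uniformly convex, so all its classical orbits are bounded.

More generally, we treat symbols of H\"older regularity $s>1$ with values in the Schatten class $\cB_p(\cK)$, $2\leq p\leq\infty$ (see Definition \ref{d4.1}). For $\dim(\cK)=\infty$, Theorems \ref{t4.2}, \ref{t5.2}, and \ref{t5.4} show that all these symbols have essentially self-adjoint Weyl operators if and only if
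\begin{equation}
s>d \quad\text{and}\quad s\geq s_p:=2d(1-1/p). \label{1.4}
\end{equation}
Theorem \ref{t1.1} compares with the result of \cite{FvL} as follows:

$\bullet$ The order $2d+3$ is lowered to $2d$ for operator-valued symbols and to $d+1$ for scalar ones, and neither number can be lowered further.

$\bullet$ The approach of \cite{FvL} combines \cite{BLSW23} with estimates of Calder\'on--Vaillancourt type. For operator-valued symbols, $2d$ bounded derivatives do not yield such an estimate (Lemma \ref{lA.1}). We show that commutators with phase space cutoffs nevertheless remain bounded.

$\bullet$ All our counterexamples map the Schwartz space into $L^2$, so the failure is not caused by an ill-defined operator. In the scalar case every pair of deficiency indices occurs. Hence, for $d\geq 2$, the quantization of a smooth Hamiltonian with bounded Hessian may have no self-adjoint extension at all.

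The comparison of classical and quantum completeness is an old subject; see \cite{FL74}, \cite{RR73}, and \cite[Ch.~X]{RS75}. Smooth nonelliptic Weyl symbols were studied by Yamazaki \cite{Ya92}, and propagators for Hamiltonians with second derivatives in the Sj\"ostrand class by Cordero, Nicola, and Rodino \cite{CNR15}. The number of derivatives required for $L^2$-\emph{boundedness} with scalar symbols is well understood through the work of Calder\'on and Vaillancourt \cite{CV71}, Cordes \cite{Co75}, Coifman and Meyer \cite{CM78}, and, for the Weyl quantization, Boulkhemair \cite{Bo99}. The sufficiency part of item $(i)$ can also be deduced by combining \cite{Bo99} with \cite{BLSW23}. The main contributions of the present paper are the endpoint $s=s_p$ for $p>2$ and the counterexamples.

The paper is organized as follows. Section \ref{s2} collects standard facts on Weyl operators and coherent states. Section \ref{s3} establishes an abstract criterion, Theorem \ref{t3.3}, which involves no smoothness assumptions. In Section \ref{s4} we verify its hypotheses in the range \eqref{1.4}. Section \ref{s5} contains the counterexamples and ends with the proof of Theorem \ref{t1.1}. Appendix \ref{sA} shows that $L^2$-boundedness fails at the operator-valued endpoint.

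We conclude with some notation. Throughout, $\cK\neq\{0\}$ is a separable complex Hilbert space, $\cH=L^2(\R^d;\cK)$, and $\cS=\cS(\R^d;\cK)$ is the Schwartz space. Scalar products are linear in the second argument. For $p<\infty$, $\cB_p(\cK)$ is the Schatten class with norm $\|\cdot\|_p$, while $\cB_\infty(\cK)=\cB(\cK)$ denotes the space of \emph{all} bounded operators. Points of $\R^{2d}$ are written as $z=(x,\xi)$, and $\jb{z}=(1+|z|^2)^{1/2}$, $J(x,\xi)=(\xi,-x)$. We put $\|g\|_{C^k}=\max_{|\alpha|\leq k}\sup_z\|\partial^\alpha g(z)\|$ and $\widehat F(\eta)=\int e^{-i\zeta\cdot\eta}F(\zeta)\,d\zeta$. The deficiency indices of a symmetric operator $A$ are $n_\pm(A)=\dim\ker(A^*\mp i)$. The letters $C$ and $c$ denote positive constants which may change from line to line.

\section{Background on Weyl Operators and Coherent States} \label{s2}

The material in this section is standard (see, e.g., \cite[Chs.~1, 2]{Fo89}). By a \emph{symbol} we mean a norm continuous function $f\colon\R^{2d}\to\cB(\cK)$ of at most polynomial growth. It is \emph{Hermitian} if $f(z)=f(z)^*$ for all $z$.

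The reflection in the point $z=(x,\xi)$ is the unitary and self-adjoint operator
\begin{equation}
(P_zu)(y)=e^{2i\xi\cdot(y-x)}u(2x-y). \label{2.1}
\end{equation}
On Schwartz functions one has
\begin{equation}
\partial_{\xi_j}P_z=i[y_j,P_z], \qquad \partial_{x_j}P_z=-[\partial_{y_j},P_z]. \label{2.2}
\end{equation}
The substitution $y'=2x-y$ turns \eqref{1.1} into the formula of Grossmann \cite{Gr76} and Royer \cite{Ro77}, which we use as the definition.

\begin{definition} \label{d2.1}
For a symbol $f$, let
\begin{equation}
\fq_f(v,u)=\pi^{-d}\int_{\R^{2d}}(v,f(\zeta)P_\zeta u)_{\cH}\,d\zeta, \quad u,v\in\cS. \label{2.3}
\end{equation}
We say that $\Op(f)$ \emph{is an operator on} $\cS$ if for every $u\in\cS$ there is a vector $\Op(f)u\in\cH$ such that $\fq_f(v,u)=(v,\Op(f)u)_{\cH}$ for all $v\in\cS$.
\end{definition}

For $B\in\cB(\cK)$ and $N\in\N$, one has $|(v,BP_\zeta u)_{\cH}|\leq C\|B\|\jb{\zeta}^{-N}$, with $C$ controlled by Schwartz seminorms of $u$ and $v$. Thus $\fq_f$ is a continuous form on $\cS$, and $\fq_{f_n}(v,u)\to\fq_f(v,u)$ whenever $f_n\to f$ uniformly. If $\Op(f)$ is an operator on $\cS$, it is continuous from $\cS$ to $\cH$ by the closed graph theorem. Its restriction to $C_0^\infty(\R^d;\cK)$ then has the same closure, so all our results hold on that domain as well. For Hermitian $f$ it is symmetric.

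For scalar Schwartz functions $u,v$, the Weyl symbol of the rank-one operator $(v,\,\cdot\,)u$ is
\begin{equation}
W(u,v)(x,\xi)=\int_{\R^d}e^{-i\xi\cdot t}\,u(x+t/2)\,\ol{v(x-t/2)}\,dt=2^d(v,P_{(x,\xi)}u). \label{2.4}
\end{equation}
One has $\ol{W(u,v)}=W(v,u)$, and $W(u,v)(x,\xi)=0$ unless $2x\in\supp(u)+\supp(v)$.

Next, introduce the coherent states and the associated transform,
\begin{equation}
\phi_z(y)=\pi^{-d/4}e^{i\xi\cdot y-|y-x|^2/2}, \qquad
(Tu)(z)=(2\pi)^{-d/2}\int_{\R^d}\ol{\phi_z(y)}\,u(y)\,dy. \label{2.5}
\end{equation}
The map $T\colon\cH\to L^2(\R^{2d};\cK)$ is an isometry, and each $Tu$ is a bounded function. The orthogonal projection $\Pi=TT^*$ has a scalar integral kernel with
\begin{equation}
|\Pi(z,w)|=(2\pi)^{-d}e^{-|z-w|^2/4}. \label{2.6}
\end{equation}
Call a measurable $F\colon\R^{2d}\to\cK$ \emph{rapidly decreasing} if $\jb{z}^NF(z)$ is bounded for every $N$. Then $T$ maps $\cS$ to rapidly decreasing functions, and $T^*$ maps rapidly decreasing functions to $\cS$.

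\begin{lemma} \label{l2.2}
Let $f$ be a symbol and $\gamma(\zeta)=\pi^{-d}e^{-|\zeta|^2}$. \\[1mm]
$(i)$ For rapidly decreasing $F_1,F_2$,
\begin{equation}
\fq_f(T^*F_1,T^*F_2)=\iint (F_1(z),K_f(z,w)F_2(w))_{\cK}\,dz\,dw, \label{2.7}
\end{equation}
where the continuous kernel $K_f$ satisfies
\begin{equation}
\|K_f(z,w)\|=(2\pi)^{-d}\bigg\|\int_{\R^{2d}}f(\zeta)\,\gamma\Big(\zeta-\frac{z+w}{2}\Big)e^{-i\zeta\cdot J(z-w)}\,d\zeta\bigg\|. \label{2.8}
\end{equation}
For Hermitian $f$, this expression is symmetric in $z$ and $w$. \\[1mm]
$(ii)$ $\Op(f*\gamma)$ is an operator on $\cS$, and $\Op(f*\gamma)u=T^*(fTu)$ for $u\in\cS$.
\end{lemma}

\begin{proof}
A Gaussian integration gives
\[
(\phi_z,P_\zeta\phi_w)=e^{i\tau(z,w)}e^{-|\zeta-(z+w)/2|^2}e^{-i\zeta\cdot J(z-w)},
\]
where $\tau$ is real, independent of $\zeta$, and zero for $z=w$. Inserting $T^*F=(2\pi)^{-d/2}\int\phi_w\otimes F(w)\,dw$ into \eqref{2.3} yields $(i)$. Taking $z=w$ and using \eqref{2.4} shows that $\gamma(\,\cdot-z)B$ is the symbol of $(2\pi)^{-d}(\phi_z,\,\cdot\,)\phi_z\otimes B$. Choosing $B=f(z)$ and integrating over $z$ yields $(ii)$.
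\end{proof}

Finally, for $2\leq p\leq\infty$ and $1/p+1/p'=1$, we need the Hausdorff--Young inequality
\begin{equation}
\big\|\widehat F\big\|_{L^p(\R^{2d};\cB_p(\cK))}\leq C\|F\|_{L^{p'}(\R^{2d};\cB_p(\cK))}. \label{2.9}
\end{equation}
For $p=2$ this is Plancherel's theorem, and for $p=\infty$ it is the triangle inequality. These two cases suffice for Theorem \ref{t1.1}. The others follow by complex interpolation (see \cite[Ch.~2, App.~D]{HNVW16}).

\section{Localization in Phase Space. An Abstract Criterion} \label{s3}

We begin with a version of Friedrichs' mollifier argument \cite{Fr44}.

\begin{lemma} \label{l3.1}
Let $A$ be symmetric in $\cH$. Let $X_R$, $R\geq 1$, be self-adjoint contractions with $\ran(X_R)\subseteq\dom(A)$ which converge strongly to $I$ as $R\to\infty$. Suppose that
\begin{equation}
\|[A,X_R]v\|\leq C\|v\|, \quad v\in\dom(A),\ R\geq 1. \label{3.1}
\end{equation}
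Then $A$ is essentially self-adjoint.
\end{lemma}

\begin{proof}
For $u\in\dom(A^*)$ and $v\in\dom(A)$,
\[
(v,AX_Ru)=(X_RAv,u)=(v,X_RA^*u)-([A,X_R]v,u).
\]
Hence $\|AX_Ru\|\leq\|A^*u\|+C\|u\|$. Since $X_Ru\to u$ and the graph of $\ol A$ is weakly closed, $u\in\dom(\ol A)$.
\end{proof}

In this section and the next, $\lambda$ runs through $\{1,2,4,\dots\}$, and
\[
\Omega_1=\{\eta\in\R^{2d}\,|\,|\eta|\leq 1\}, \qquad
\Omega_\lambda=\{\eta\in\R^{2d}\,|\,\lambda/2<|\eta|\leq\lambda\}, \quad \lambda\geq 2.
\]

\begin{hypothesis} \label{h3.2}
Let $b$ and $g$ be Hermitian symbols. Suppose there are $C,\delta>0$ such that the following conditions hold: \\[1mm]
$(i)$ $\|b(z)-b(w)\|\leq C\jb{z}\jb{z-w}^2$ for all $z,w\in\R^{2d}$. \\[1mm]
$(ii)$ For every $\lambda$ and every cube $Q\subset\R^{2d}$ of side length $\ell\in[1,\lambda]$,
\begin{equation}
\bigg(\int_Q\int_{z-w\in\Omega_\lambda}\|K_g(z,w)\|^2\,dw\,dz\bigg)^{1/2}\leq C(\ell/\lambda)^{\delta}. \label{3.2}
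\end{equation}
\end{hypothesis}

Condition \eqref{3.2} allows each dyadic scale to contribute an operator of norm comparable to one. It therefore does not force $\Op(g)$ to be bounded.

\begin{theorem} \label{t3.3}
Assume Hypothesis \ref{h3.2}. Then $\Op(b*\gamma+g)$ is an essentially self-adjoint operator on $\cS$.
\end{theorem}

\begin{proof}
Let $G_\lambda$ be the integral operator in $L^2(\R^{2d})$ whose kernel equals $\|K_g(z,w)\|$ for $z-w\in\Omega_\lambda$ and zero otherwise. This kernel is symmetric and nonnegative. Estimating the operator norm by the Hilbert--Schmidt norm, \eqref{3.2} gives
\begin{equation}
\|1_QG_\lambda\|=\|G_\lambda 1_Q\|\leq C(\ell/\lambda)^\delta. \label{3.3}
\end{equation}
Tile $\R^{2d}$ by cubes $Q$ of side length $\lambda$. Then $1_QG_\lambda=1_QG_\lambda1_{3Q}$, and the tripled cubes $3Q$ have bounded overlap. Consequently,
\begin{equation}
\sup_\lambda\|G_\lambda\|<\infty. \label{3.4}
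\end{equation}

\noindent $(1)$ \emph{The operator is defined on $\cS$.} Let $u\in\cS$ and $\varphi(w)=\|(Tu)(w)\|_{\cK}$. Using \eqref{3.3} for a tiling by unit cubes,
\[
\sum_\lambda\|G_\lambda\varphi\|\leq C\sum_\lambda\lambda^{-\delta}\sum_Q\|1_Q\varphi\|<\infty,
\]
since $\varphi$ is rapidly decreasing. By \eqref{2.7}, $|\fq_g(v,u)|\leq C_u\|v\|$ for $v\in\cS$. Thus $\Op(g)$ is an operator on $\cS$, and so is $\Op(b*\gamma)$ by Lemma \ref{l2.2}\,$(ii)$.

We shall apply Lemma \ref{l3.1} with
\[
X_R=T^*\chi_RT, \qquad \chi_R(z)=\min\{1,\max\{0,2-|z|/R\}\}, \quad R\geq1.
\]
These are self-adjoint contractions which map $\cH$ into $\cS$ and converge strongly to $I$. It remains to verify \eqref{3.1} for each of the two summands.

\smallskip
\noindent $(2)$ \emph{The commutator with $\Op(g)$.} By \eqref{2.7}, for $u,v\in\cS$,
\[
(v,[\Op(g),X_R]u)=\iint[\chi_R(w)-\chi_R(z)]\big((Tv)(z),K_g(z,w)(Tu)(w)\big)_{\cK}\,dz\,dw.
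\]
We split the integral according to $z-w\in\Omega_\lambda$. If $\lambda\leq 4R$, we use $|\chi_R(w)-\chi_R(z)|\leq\lambda/R$ and \eqref{3.4}. If $\lambda>4R$, we use $|\chi_R(w)-\chi_R(z)|\leq 1_Q(w)+1_Q(z)$ with $Q=[-2R,2R]^{2d}$, and \eqref{3.3}. This yields
\[
|(v,[\Op(g),X_R]u)|\leq C\bigg(\sum_{\lambda\leq4R}\frac{\lambda}{R}+\sum_{\lambda>4R}\Big(\frac{4R}{\lambda}\Big)^{\delta}\bigg)\|v\|\|u\|\leq C\|v\|\|u\|.
\]

\noindent $(3)$ \emph{The commutator with $\Op(b*\gamma)$.} Let $\Pi^\perp=I-\Pi$. Since $b$ is Hermitian and $\chi_R$ is scalar, $(bTv,\chi_RTu)=(\chi_RTv,bTu)$. Hence
\begin{align}
(v,[T^*bT,X_R]u)&=(bTv,\Pi\chi_RTu)-(\chi_RTv,\Pi bTu) \notag\\
&=(\Pi^\perp\chi_RTv,\Pi^\perp bTu)-(\Pi^\perp bTv,\Pi^\perp\chi_RTu). \label{3.5}
\end{align}
For $a=b$ or $a=\chi_R$, the identity $\Pi T=T$ gives
\[
(\Pi^\perp aTu)(z)=\int\Pi(z,w)[a(z)-a(w)](Tu)(w)\,dw.
\]
If $\chi_R(z)\neq\chi_R(w)$, then $|z|\leq 2R+|z-w|$. Together with the Lipschitz bound for $\chi_R$, this implies
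\[
|\chi_R(z)-\chi_R(w)|\leq C\jb{z}^{-1}\jb{z-w}^2
\]
with $C$ independent of $R$. By \eqref{2.6}, Hypothesis \ref{h3.2}\,$(i)$, and Young's inequality,
\[
\big\|\jb{\cdot}^{-1}\Pi^\perp bTu\big\|\leq C\|u\|, \qquad \big\|\jb{\cdot}\,\Pi^\perp\chi_RTu\big\|\leq C\|u\|.
\]
The weights cancel in each term of \eqref{3.5}, which is therefore bounded by $C\|v\|\|u\|$.
\end{proof}

\section{Applications to Symbols of Limited Smoothness} \label{s4}

We now introduce the symbol classes to which \eqref{1.4} refers.

\begin{definition} \label{d4.1}
Let $2\leq p\leq\infty$ and $s>1$. Write $s=r+\theta$ with $r\in\N$ and $0<\theta\leq 1$. The class $\Lambda^s_p$ consists of all Hermitian $f\in C^r(\R^{2d};\cB_p(\cK))$ such that, for some $C>0$,
\begin{equation}
\|\partial^\alpha f(z)-\partial^\alpha f(w)\|_p\leq C|z-w|^\theta, \quad |z-w|\leq1,\ 1\leq|\alpha|\leq r. \label{4.1}
\end{equation}
\end{definition}

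In particular, $\Lambda^2_p$ consists of the Hermitian symbols with globally Lipschitz gradient, and a Hermitian $f$ satisfying \eqref{1.2} belongs to $\Lambda^k_\infty$. If $\dim(\cK)<\infty$, the class does not depend on $p$.

\begin{theorem} \label{t4.2}
Suppose that $s>d$ and $s\geq s_p=2d(1-1/p)$. Then $\Op(f)$ is an essentially self-adjoint operator on $\cS$ for every $f\in\Lambda^s_p$.
\end{theorem}

\begin{proof}
We compare $\Op(f)$ with an anti-Wick operator, a device also used in \cite{BLSW23}, \cite{FvL}. That is, we verify Hypothesis \ref{h3.2} for $b=f$ and $g=f-f*\gamma$.

\smallskip
\noindent $(1)$ \emph{The functions $b$ and $g$.} Subdividing a segment, one obtains from \eqref{4.1}
\begin{equation}
\|\partial^\alpha f(z)-\partial^\alpha f(w)\|_p\leq C\jb{z-w}, \quad z,w\in\R^{2d},\ 1\leq|\alpha|\leq r. \label{4.2}
\end{equation}
Thus the first derivatives of $f$ grow at most linearly, which gives Hypothesis \ref{h3.2}\,$(i)$. Since $\gamma$ is even and has integral one,
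\[
g(z)=-\int[f(z-\zeta)-f(z)+\zeta\cdot\nabla f(z)]\,\gamma(\zeta)\,d\zeta .
\]
By \eqref{4.2}, the $\cB_p$-norm of the bracket is at most $C\jb{\zeta}^2$, so $g$ is bounded in $\cB_p(\cK)$. By \eqref{4.2} again, $\partial^\alpha g=\partial^\alpha f-(\partial^\alpha f)*\gamma$ is bounded for $1\leq|\alpha|\leq r$. In view of \eqref{4.1}, all $\partial^\alpha g$ with $0\leq|\alpha|\leq r$ are therefore bounded and uniformly $\theta$-H\"older continuous in $\cB_p(\cK)$.

\smallskip
\noindent $(2)$ \emph{A local Fourier estimate.} For $m\in\R^{2d}$, put $F_m(\zeta)=g(\zeta)\gamma(\zeta-m)$. We claim that
\begin{equation}
\big\|\widehat{F_m}\big\|_{L^p(\Omega_\lambda;\cB_p(\cK))}\leq C\lambda^{-s} \label{4.3}
\end{equation}
uniformly in $m$ and $\lambda$. For $\lambda=1$ this follows directly from \eqref{2.9}. For $\lambda\geq2$, let $e_1,\dots,e_{2d}$ be the standard basis of $\R^{2d}$ and set
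\[
D_j(\zeta)=(\partial_j^rF_m)(\zeta+e_j/\lambda)-(\partial_j^rF_m)(\zeta).
\]
Step $(1)$ and the Leibniz rule give $\|D_j(\zeta)\|_p\leq C\lambda^{-\theta}e^{-|\zeta-m|^2/2}$. Moreover,
\[
\widehat{D_j}(\eta)=(i\eta_j)^r\big(e^{i\eta_j/\lambda}-1\big)\widehat{F_m}(\eta).
\]
Each $\eta\in\Omega_\lambda$ has a coordinate with $\lambda/(2\sqrt{2d})\leq|\eta_j|\leq\lambda$, and for that $j$ the scalar factor has modulus at least $c\lambda^r$. Applying \eqref{2.9} to $D_1,\dots,D_{2d}$ proves \eqref{4.3}.

\smallskip
\noindent $(3)$ \emph{Verification of \eqref{3.2}.} Let $Q$ be a cube of side length $\ell\in[1,\lambda]$, and let
\[
E=\{(z,w)\,|\,z\in Q,\ z-w\in\Omega_\lambda\}.
\]
The measure of $E$ is at most $C\ell^{2d}\lambda^{2d}$. The substitution $m=(z+w)/2$, $\eta=J(z-w)$ preserves Lebesgue measure. On $E$ one has $\eta\in\Omega_\lambda$, and $m$ lies in a fixed cube of side length $2\lambda$. Hence \eqref{2.8} and \eqref{4.3} imply
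\[
\|K_g\|_{L^p(E;\cB(\cK))}\leq C\lambda^{2d/p-s}.
\]
By H\"older's inequality, the left-hand side of \eqref{3.2} is at most
\[
C(\ell\lambda)^{d-2d/p}\lambda^{2d/p-s}=C\,\ell^{\,s_p-s}\,(\ell/\lambda)^{s-d}.
\]
Since $\ell\geq1$ and $s\geq s_p$, \eqref{3.2} holds with $\delta=s-d>0$. Theorem \ref{t3.3} completes the proof.
\end{proof}

\section{Counterexamples and Optimality of the Thresholds} \label{s5}

We show that both inequalities in \eqref{1.4} are necessary. Until Theorem \ref{t5.4}, $\cK=\C$.

The scalar examples rest on the following observation: A given state can be coupled with unit strength to a distant state by a symbol of arbitrarily small $C^d$-norm. To achieve this, the coupling is divided among many well-separated scales. A similar replacement of one strong link by many weak ones underlies the graphs whose adjacency operators are not essentially self-adjoint (cf.\ \cite{Mu87}).

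\begin{lemma} \label{l5.1}
Let $\Phi_1,\dots,\Phi_M\in C_0^\infty(\R^d)$ and $\rho,\e>0$. Then there exists $\Psi\in C_0^\infty(\R^d)$ such that
\begin{equation}
\|\Psi\|=1, \quad \supp(\Psi)\subset\{|y|>\rho\}, \quad \|W(\Psi,\Phi_j)\|_{C^d}<\e, \quad 1\leq j\leq M. \label{5.1}
\end{equation}
\end{lemma}

\begin{proof}
Fix $\omega\in C_0^\infty(\{|y|<1/2\})$ with $\|\omega\|=1$. For $L\in\N$, consider the comb
\[
\psi_L(y)=\sum_{\nu\in\Z^d\cap[L,2L)^d}\omega(L(y-\nu)).
\]
It consists of $L^d$ bumps with disjoint supports, so $\|\psi_L\|=1$. Let $\Phi$ be one of the $\Phi_j$. By \eqref{2.4}, $\partial_x^\alpha\partial_\xi^\beta W(\psi_L,\Phi)$ is a linear combination of the integrals
\[
\int t^\beta e^{-i\xi\cdot t}(\partial^{\alpha'}\psi_L)(x+t/2)\,\ol{(\partial^{\alpha-\alpha'}\Phi)(x-t/2)}\,dt, \quad \alpha'\leq\alpha.
\]
On the support of the integrand, $|t|\leq CL$ and $x+t/2\in 2x-\supp(\Phi)$. The latter set meets a bounded number of bumps, uniformly in $x$ and $L$. The derivative $\partial^{\alpha'}$ of one bump has $L^1$-norm $O(L^{|\alpha'|-d})$. Each integral is thus $O(L^{|\alpha|+|\beta|-d})$, and
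\[
\|W(\psi_L,\Phi_j)\|_{C^d}\leq C_0, \quad 1\leq j\leq M,
\]
with $C_0$ independent of $L$.

For large $L$, $\psi_L$ is supported in $\{L/2<y_1<3L\}$, and $W(\psi_L,\Phi_j)$ is supported in $\{L/2<2x_1<3L\}$. These slabs are pairwise disjoint as $L$ runs through the powers of $8$. Therefore, for large $l_0$, the function
\[
\Psi=N^{-1/2}\sum_{l=l_0+1}^{l_0+N}\psi_{8^l}
\]
has norm one, is supported in $\{|y|>\rho\}$, and satisfies $\|W(\Psi,\Phi_j)\|_{C^d}\leq C_0N^{-1/2}$. It remains to choose $N$ large.
\end{proof}

We shall repeatedly use that \eqref{5.1} implies
\begin{equation}
|(\Psi,v)|\leq\rho^{-1}\big\||y|v\big\|, \quad v\in\cS. \label{5.2}
\end{equation}

\begin{theorem} \label{t5.2}
Let $m_+,m_-\in\N\cup\{0,\infty\}$ and $\e>0$. There exists a real-valued $g\in C^\infty(\R^{2d})$ with $\|g\|_{C^d}\leq\e$ such that $\Op(g)$ is an operator on $\cS$ and
\begin{equation}
n_\pm(\Op(g))=m_\pm. \label{5.3}
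\end{equation}
\end{theorem}

\begin{proof}
If $m_+=m_-=0$, take $g=0$. Otherwise, choose a countable family of real-valued functions in $C_0^\infty((0,\infty))$ which is closed under differentiation and whose span is dense in $H_0^1((0,\infty))$. On this span, $-i\,d/dt$ and $i\,d/dt$ have deficiency indices $(1,0)$ and $(0,1)$, respectively. The Gram--Schmidt procedure yields a real-valued orthonormal sequence with the same span, and $\int ee'\,dt=0$ for each of its members $e$.

Taking orthogonal sums, one obtains a symmetric operator $S$ with $n_\pm(S)=m_\pm$ whose domain is the span of an orthonormal basis $\{e_n\}_{n\in\N}$, and whose matrix $a_{nj}=(e_n,Se_j)$ has zero diagonal.

Using Lemma \ref{l5.1}, choose inductively unit vectors $\Psi_n\in C_0^\infty(\{|y|>\rho_n\})$ with pairwise disjoint supports, where $\rho_n\geq2^n(1+\|Se_n\|)$, such that
\[
g_n=2\re\sum_{j<n}a_{nj}W(\Psi_n,\Psi_j)
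\]
satisfies $\|g_n\|_{C^d}\leq2^{-n}\e$ and vanishes for $|x|\leq n$. The sum $g=\sum_ng_n$ is locally finite, hence smooth, and $\|g\|_{C^d}\leq\e$.

Let $V$ be the isometry defined by $Ve_n=\Psi_n$, and let $E_N$ be the orthogonal projection onto the span of $e_1,\dots,e_N$. By \eqref{2.4},
\[
\Op(g_1+\dots+g_N)=VE_NSE_NV^*.
\]
For $v\in\cS$, \eqref{5.2} gives $\sum_n|(\Psi_n,v)|(1+\|Se_n\|)<\infty$. Hence $V^*v\in\dom(\ol S)$ and $E_NSE_NV^*v\to\ol SV^*v$. Thus $\Op(g)$ is the restriction to $\cS$ of the closed operator $V\ol SV^*$, which is unitarily equivalent to $\ol S\oplus0$.

Finally, $\cS$ is a core for this operator. Indeed, $\cS$ contains $V\dom(S)$. For $v\in C_0^\infty(\R^d)$, only finitely many $(\Psi_n,v)$ are nonzero, so $\cS$ also contains the vectors $(I-VV^*)v$. These are dense in $\ran(V)^\perp$. This proves \eqref{5.3}.
\end{proof}

The phenomenon persists in the presence of a confining Hamiltonian, and for arbitrarily small values of $\hbar$.

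\begin{theorem} \label{t5.3}
Let $f_0$ be a real polynomial on $\R^{2d}$, let $\cE\subset(0,\infty)$ be nonempty and at most countable, and let $\e>0$. There exists a real-valued $g\in C^\infty(\R^{2d})$ with $\|g\|_{C^d}\leq\e$ such that, for every $\hbar\in\cE$, $\Op_\hbar(f_0+g)$ is an operator on $\cS$ which is not essentially self-adjoint.
\end{theorem}

\begin{proof}
For each $\hbar\in\cE$ we construct a deficiency vector by moving the error of an approximate solution to infinity.

\smallskip
\noindent $(1)$ \emph{Changing $\hbar$.} Let $\Psi,\Phi\in C_0^\infty(\R^d)$ and $\kappa>0$. The Weyl operator with symbol $W(\Psi,\Phi)(x,\kappa\xi)$ has an integral kernel in $C_0^\infty$, whose value at $(x+t/2,x-t/2)$ is
\[
\kappa^{-d}\,\Psi(x+t/(2\kappa))\,\ol{\Phi(x-t/(2\kappa))}.
\]
Its Hilbert--Schmidt norm equals $\kappa^{-d/2}\|\Psi\|\|\Phi\|$. On the support of the kernel, its two arguments have the form
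\[
\tfrac12(1\pm\kappa)y+\tfrac12(1\mp\kappa)y', \quad y\in\supp(\Psi),\ y'\in\supp(\Phi).
\]
If $\supp(\Psi)\subset\{|y|>\rho\}$, both therefore have modulus at least $|1-\kappa|\rho/2-C$, where $C$ depends only on $\kappa$ and $\Phi$.

\smallskip
\noindent $(2)$ \emph{The construction.} Let $\{\hbar_n\}_{n\in\N}$ be a sequence in $\cE$ which takes every value in $\cE$ infinitely often. Denote by $n^+$ the first index after $n$ with $\hbar_{n^+}=\hbar_n$. We construct real-valued $g_n\in\cS(\R^{2d})$ and $u_n\in C_0^\infty(\R^d)$ such that every $\Op_\hbar(g_n)$ has a kernel in $C_0^\infty$. Put
\[
f_n=f_0+g_1+\dots+g_n, \qquad \Phi_n=-(\Op_{\hbar_n}(f_n)-i)u_n.
\]
Then $\Phi_n\in C_0^\infty(\R^d)$, since $\Op_\hbar(f_0)$ is a differential operator.

If the value $\hbar_n$ occurs for the first time, let $g_n=0$ and let $u_n$ be any unit vector in $C_0^\infty(\R^d)$. Otherwise $n=m^+$ for a unique $m<n$. In this case we fix a large number $\rho_n$ and use Lemma \ref{l5.1} to choose a unit vector $\Psi_n\in C_0^\infty(\{|y|>\rho_n\})$ such that, with
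\begin{equation}
g_n(x,\hbar_n\xi)=2^{n+1}\re W(\Psi_n,\Phi_m)(x,\xi), \qquad u_n=u_m+2^{-n}\Psi_n, \label{5.4}
\end{equation}
one has $\|g_n\|_{C^d}\leq2^{-n}\e$. The number $\rho_n$ is chosen first, in terms of the earlier data only, and so large that the following hold for every such $\Psi_n$: \\[1mm]
$(a)$ $\Psi_n$ is orthogonal to $u_m$ and $\Phi_m$, $\Op_{\hbar_n}(g_j)\Psi_n=0$ for $j<n$, and $g_n$ vanishes for $|x|\leq n$. \\[1mm]
$(b)$ If $j<n$ and $\hbar_j\neq\hbar_n$, then $\Op_{\hbar_j}(g_n)u_j=0$ and $\|\Op_{\hbar_j}(g_n)v\|\leq2^{-n}\||y|v\|$ for all $v\in\cS$. \\[1mm]
$(c)$ $\rho_n\geq4^{n^+}\big(1+\|\Phi_m\|+2^n|(\Phi_m,u_m)|\big)$. \\[1mm]
Condition $(a)$ only concerns supports, and $(b)$ can be arranged by step $(1)$ with $\kappa=\hbar_j/\hbar_n\neq1$. The function $g=\sum_ng_n$ is smooth, and $\|g\|_{C^d}\leq\e$.

\smallskip
\noindent $(3)$ \emph{The limit.} Fix $\hbar\in\cE$ and set
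\[
A_0=\Op_\hbar(f_0), \qquad q(v)=\big\||y|v\big\|+\big\||y|(A_0+i)v\big\|, \quad v\in\cS.
\]
Let $n=m^+$ with $\hbar_n=\hbar$. By \eqref{5.4},
\begin{equation}
\Op_\hbar(g_n)=2^n\big[(\Phi_m,\,\cdot\,)\Psi_n+(\Psi_n,\,\cdot\,)\Phi_m\big]. \label{5.5}
\end{equation}
Condition $(b)$ for the indices between $m$ and $n$ gives $(\Op_\hbar(f_{n-1})-i)u_m=-\Phi_m$. By $(a)$, this term is canceled by the second term of \eqref{5.5} applied to $u_n$, and one is left with
\[
-\Phi_n=2^{-n}(A_0-i)\Psi_n+2^n(\Phi_m,u_m)\Psi_n.
\]
Consequently, by \eqref{5.2} and $(c)$,
\begin{equation}
|(\Phi_n,v)|\leq4^{-n^+}q(v), \quad v\in\cS. \label{5.6}
\end{equation}
For large $n$, \eqref{5.6} also holds with $m$ in place of $n$. Then \eqref{5.2}, \eqref{5.5}, and $(c)$ yield $\|\Op_\hbar(g_n)v\|\leq2^{1-n}q(v)$. By $(b)$, the same bound holds for all large $n$ with $\hbar_n\neq\hbar$. Hence $A=\Op_\hbar(f_0+g)$ is an operator on $\cS$, and $\Op_\hbar(f_n)v\to Av$ in $\cH$.

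Along the indices with $\hbar_n=\hbar$, the vectors $u_n$ converge to some $u\in\cH$, and $\|u\|\geq1$ by $(a)$. Along the same indices, \eqref{5.6} gives
\[
(u,(A+i)v)=\lim_n\,(u_n,(\Op_\hbar(f_n)+i)v)=-\lim_n\,(\Phi_n,v)=0, \quad v\in\cS.
\]
Thus $\ran(A+i)$ is not dense, and $A$ is not essentially self-adjoint.
\end{proof}

For operator-valued symbols there is a second mechanism. Maximally entangled states on neighboring energy shells of the harmonic oscillator can be coupled by symbols which are much smaller than any scalar ones. A single example covers all $p$.

\begin{theorem} \label{t5.4}
Suppose $\dim(\cK)=\infty$. There is a Hermitian symbol $g\in C^{2d-1}(\R^{2d};\cB(\cK))$ with $\|g\|_{C^{2d-1}}<\infty$ which belongs to $\Lambda^s_p$ whenever $2\leq p\leq\infty$ and $1<s<s_p$, and for which $\Op(g)$ is an operator on $\cS$ that is not essentially self-adjoint.
\end{theorem}

\begin{proof}
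Let $h_\nu$, $\nu\in(\N\cup\{0\})^d$, be the normalized Hermite functions, and let $\{e_\nu\}$ be an orthonormal basis of $\cK$ with the same index set. For $l\in\N$, let $I_l$ be the set of multi-indices with $4^l\leq|\nu|<4^{l+1}$. Its cardinality $N_l$ satisfies $c\,4^{ld}\leq N_l\leq C4^{ld}$. Let $E_l$ be the orthogonal projection onto the span of $\{h_\nu\}_{\nu\in I_l}$. The vectors
\[
\Psi_l=N_l^{-1/2}\sum_{\nu\in I_l}h_\nu\otimes e_\nu\in\cS, \quad l\in\N,
\]
are orthonormal. By \eqref{2.4}, the symbol of $(\Psi_l,\,\cdot\,)\Psi_{l+1}$ equals
\[
\sigma_l(z)=2^d(N_lN_{l+1})^{-1/2}\sum_{\mu\in I_{l+1}}\sum_{\nu\in I_l}(h_\nu,P_zh_\mu)\,(e_\nu,\,\cdot\,)e_\mu.
\]
Up to the prefactor, the matrix of $\partial^\alpha\sigma_l(z)$ is the transpose of the matrix of $E_l(\partial^\alpha P_z)E_{l+1}$. In particular, its rank is at most $N_l$.

By \eqref{2.2}, $\partial^\alpha P_z$ is a linear combination of products containing $P_z$ once, together with $|\alpha|$ factors $y_j$ or $\partial_{y_j}$. Each such factor maps the span of $\{h_\nu\}_{|\nu|\leq n}$ into the span of $\{h_\nu\}_{|\nu|\leq n+1}$, with norm at most $C(n+1)^{1/2}$. Since $P_z$ is unitary, $\|E_l(\partial^\alpha P_z)E_{l+1}\|\leq C_\alpha2^{l|\alpha|}$. Therefore,
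\begin{equation}
\sup_z\|\partial^\alpha\sigma_l(z)\|_p\leq C_\alpha2^{l|\alpha|}N_l^{1/p-1}\leq C_\alpha2^{l(|\alpha|-s_p)} \label{5.7}
\end{equation}
for all $\alpha$. Combining \eqref{5.7} for two consecutive orders gives
\[
\|\partial^\alpha\sigma_l(z)-\partial^\alpha\sigma_l(w)\|_p\leq C_\alpha2^{l(|\alpha|+\theta-s_p)}|z-w|^\theta, \quad 0<\theta\leq1.
\]
It follows that
\[
g(z)=\sum_{l=1}^\infty l^2\,[\sigma_l(z)+\sigma_l(z)^*]
\]
has all the regularity asserted.

For $v\in\cS$, one has $|(\Psi_l,v)|\leq4^{-l}\|(-\Delta+|y|^2)v\|$. Thus $A=\Op(g)$ is an operator on $\cS$, given by
\[
Av=\sum_{l=1}^\infty l^2\big[(\Psi_l,v)\Psi_{l+1}+(\Psi_{l+1},v)\Psi_l\big].
\]
For a sequence $a=\{a_l\}_{l\in\N}$, put $(Ma)_l=l^2a_{l+1}+(l-1)^2a_{l-1}$, with $a_0=0$. If $a$ and $Ma$ lie in $\ell^2(\N)$, then $\sum_la_l\Psi_l\in\dom(A^*)$, and $A^*$ maps this vector to $\sum_l(Ma)_l\Psi_l$.

Every solution of $(Ma)_l=0$, $l\geq2$, satisfies
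\[
(l+1)|a_{l+1}|=\frac{(l+1)(l-1)^2}{l^2}\,|a_{l-1}|\leq(l-1)|a_{l-1}|.
\]
Hence $a_l=O(1/l)$ and $a\in\ell^2(\N)$. Let $a$ and $a'$ be the solutions with $(a_1,a_2)=(1,0)$ and $(a_1',a_2')=(0,1)$. Then $Ma=0$ and $Ma'=(1,0,0,\dots)$, so
\[
(a,Ma')_{\ell^2}-(Ma,a')_{\ell^2}=1.
\]
Thus $A^*$ is not symmetric, and $A$ is not essentially self-adjoint.
\end{proof}

\begin{remark} \label{r5.5}
$(i)$ Let $1<s\leq d$. Multiplying a symbol from Theorem \ref{t5.2} by a rank-one orthogonal projection in $\cK$ gives an element of $\Lambda^s_p$, for every $p$, with the same deficiency indices. Together with Theorems \ref{t4.2} and \ref{t5.4}, this shows that \eqref{1.4} is necessary and sufficient if $\dim(\cK)=\infty$. If $\dim(\cK)<\infty$, one may take $p=2$, and the exact condition is $s>d$. \\[1mm]
$(ii)$ Since $\Lambda^s_p$ is invariant under $\xi\mapsto\hbar\xi$, Theorem \ref{t4.2} holds for every $\hbar>0$. Theorem \ref{t5.3}, on the other hand, makes no assertion about values of $\hbar$ outside the prescribed countable set. \hfill$\diamond$
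\end{remark}

We can now prove the result stated in the introduction.

\begin{proof}[Proof of Theorem \ref{t1.1}]
$(i)$ A real-valued $f$ satisfying \eqref{1.2} lies in $\Lambda^k_2$, and $s_2=d$. Thus Theorem \ref{t4.2} applies if $k\geq d+1$. If $k\leq d$, Theorem \ref{t5.2} with $(m_+,m_-)=(1,0)$ provides a symbol which satisfies \eqref{1.2} and whose Weyl operator has no self-adjoint extension.

$(ii)$ Here $f\in\Lambda^k_\infty$ and $s_\infty=2d>d$, so Theorem \ref{t4.2} applies if $k\geq2d$. If $k\leq2d-1$, the symbol of Theorem \ref{t5.4} is a counterexample.

$(iii)$ Apply Theorem \ref{t5.3} with $f_0(z)=|z|^2/2$, with $\cE$ the set of positive rationals, and with $\e/(2d)$ in place of $\e$. Since $d\geq2$, the $C^d$-norm controls all entries of $g''$, and $f=f_0+g$ satisfies \eqref{1.3}.
\end{proof}

\appendix

\section{Failure of $L^2$-Boundedness at the Operator-Valued Endpoint} \label{sA}

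The following lemma shows that $2d$ bounded derivatives, which suffice for essential self-adjointness, do not suffice for the operator-valued Calder\'on--Vaillancourt theorem. It is not used in the proofs above.

\begin{lemma} \label{lA.1}
If $\dim(\cK)=\infty$, there is a Hermitian $g\in C^{2d}(\R^{2d};\cB(\cK))$ with $\|g\|_{C^{2d}}<\infty$ for which $\Op(g)$ is unbounded.
\end{lemma}

\begin{proof}
For $n\geq2$, consider the real-valued Schwartz function
\[
a_n=\sum_{|\nu|\leq n}(-1)^{|\nu|}(1+|\nu|)^{-d}\,W(h_\nu,h_\nu).
\]
Since $W(h_\nu,h_\nu)(0)=2^d(-1)^{|\nu|}$, one has $a_n(0)\geq c\log n$.

The operator $\Op(a_n)$ is diagonal in the Hermite basis. By \eqref{2.2}, $\Op(\partial^\alpha a_n)$ is, up to a phase, an iterated commutator of $\Op(a_n)$ with $|\alpha|$ of the operators $y_j$, $\partial_{y_j}$. It is therefore a sum of a fixed number of weighted shifts of the Hermite basis, with weights $O((1+|\nu|)^{|\alpha|/2-d})$. Hence $\|\Op(\partial^\alpha a_n)\|\leq C$ for $|\alpha|\leq2d$, uniformly in $n$.

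Let $g_n(x,\xi)$ be the Weyl operator in $\cK_0=L^2(\R^d)$ with symbol $(t,\tau)\mapsto a_n(t-x,\tau+\xi)$. Translating a symbol conjugates its Weyl operator by a unitary operator. Thus $g_n$ is a smooth Hermitian $\cB(\cK_0)$-valued symbol with $\|g_n\|_{C^{2d}}\leq C$.

On the other hand, $\Op(g_n)$ is the scalar Weyl operator in $L^2(\R^d\times\R^d)$ with symbol $a_n(t-x,\tau+\xi)$. The $2d$ linear functions $t_j-x_j$, $\tau_j+\xi_j$ are independent, and their Poisson brackets vanish. By the symplectic covariance of the Weyl quantization (see \cite[Chs.~2, 4]{Fo89}), $\Op(g_n)$ is unitarily equivalent to multiplication by $a_n$ in $L^2(\R^{2d})$. Consequently, $\|\Op(g_n)\|\geq c\log n$.

Identifying $\cK$ with $\bigoplus_{n\geq2}\cK_0$, the symbol $g=\bigoplus_{n\geq2}(\log n)^{-1/2}g_n$ has the required properties.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BLSW23} W.~Bauer, L.~van Luijk, A.~Stottmeister, and R.~F.~Werner, {\it Self-adjointness of Toeplitz operators on the Segal--Bargmann space}, J. Funct. Anal. {\bf 284}, 109778 (2023).

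\bibitem{Bo99} A.~Boulkhemair, {\it $L^2$ estimates for Weyl quantization}, J. Funct. Anal. {\bf 165}, 173--204 (1999).

\bibitem{CV71} A.~P.~Calder\'on and R.~Vaillancourt, {\it On the boundedness of pseudo-differential operators}, J. Math. Soc. Japan {\bf 23}, 374--378 (1971).

\bibitem{CM78} R.~R.~Coifman and Y.~Meyer, {\it Au del\`a des op\'erateurs pseudo-diff\'erentiels}, Ast\'erisque {\bf 57}, Soc. Math. France, Paris, 1978.

\bibitem{CNR15} E.~Cordero, F.~Nicola, and L.~Rodino, {\it Schr\"odinger equations with rough Hamiltonians}, Discrete Contin. Dyn. Syst. {\bf 35}, 4805--4821 (2015).

\bibitem{Co75} H.~O.~Cordes, {\it On compactness of commutators of multiplications and convolutions, and boundedness of pseudodifferential operators}, J. Funct. Anal. {\bf 18}, 115--131 (1975).

\bibitem{FL74} W.~G.~Faris and R.~B.~Lavine, {\it Commutators and self-adjointness of Hamiltonian operators}, Commun. Math. Phys. {\bf 35}, 39--48 (1974).

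\bibitem{Fo89} G.~B.~Folland, {\it Harmonic Analysis in Phase Space}, Princeton Univ. Press, Princeton, 1989.

\bibitem{Fr44} K.~O.~Friedrichs, {\it The identity of weak and strong extensions of differential operators}, Trans. Amer. Math. Soc. {\bf 55}, 132--151 (1944).

\bibitem{FvL} R.~Fulsche and L.~van Luijk, {\it A simple criterion for essential self-adjointness of Weyl pseudodifferential operators}, arXiv:2304.07153.

\bibitem{Gr76} A.~Grossmann, {\it Parity operator and quantization of $\delta$-functions}, Commun. Math. Phys. {\bf 48}, 191--194 (1976).

\bibitem{HNVW16} T.~Hyt\"onen, J.~van Neerven, M.~Veraar, and L.~Weis, {\it Analysis in Banach Spaces. Volume I: Martingales and Littlewood--Paley Theory}, Springer, Cham, 2016.

\bibitem{Mu87} V.~M\"uller, {\it On the spectrum of an infinite graph}, Linear Algebra Appl. {\bf 93}, 187--189 (1987).

\bibitem{RR73} J.~Rauch and M.~Reed, {\it Two examples illustrating the differences between classical and quantum mechanics}, Commun. Math. Phys. {\bf 29}, 105--111 (1973).

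\bibitem{RS75} M.~Reed and B.~Simon, {\it Methods of Modern Mathematical Physics. II: Fourier Analysis, Self-Adjointness}, Academic Press, New York, 1975.

\bibitem{Ro77} A.~Royer, {\it Wigner function as the expectation value of a parity operator}, Phys. Rev. A {\bf 15}, 449--450 (1977).

\bibitem{Ya92} M.~Yamazaki, {\it The essential self-adjointness of pseudodifferential operators associated with non-elliptic Weyl symbols with large potentials}, Osaka J. Math. {\bf 29}, 175--202 (1992).

\end{thebibliography}

\end{document}
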